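\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GG}{\mathbb G}
\newcommand{\ind}{\mathbf 1}
\newcommand{\av}{\mathbf a}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\allowdisplaybreaks

\title{The Exact Rate of Gaussian Approximation for Lag-Window Estimators
and the Accuracy of Confidence Bands for the Spectral Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

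\begin{abstract}
We determine the error of the Gaussian approximation for the maximum absolute
deviation of a lag-window spectral density estimator over all positive Fourier
frequencies. The time series may be nonlinear, has sixteen moments and
polynomially decaying dependence, and need not satisfy a Cram\'er condition.
For sample size $T$ and truncation lag $M\asymp T^a$, $0<a<1$, we obtain an
expansion whose leading term has order $M(\log M)^3/T$, with an explicit
constant depending only on the window. A second term accounts for discreteness
of the data. It matters only for small $a$, and we show that its exponent is
optimal. For $a=1/5$ and the usual windows the error has exact order
$T^{-4/5}(\log T)^3$, whereas the bound of Krei{\ss}, Leucht and Paparoditis is
at best $T^{-2/35}$. We also find the leading coverage error of the associated
simultaneous confidence bands.
\end{abstract}

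\section{Introduction}

This paper is concerned with the accuracy of the Gaussian approximation that
underlies simultaneous confidence bands for a spectral density. Let
$X_1,\dots,X_T$ be observed from a centered, strictly stationary process with
autocovariances $\gamma(j)$ and spectral density $f$. For a lag-window $w$ and a
truncation lag $M=M_T$, the estimator of interest is
\[
 \widehat f_T(\lambda)=\frac1{2\pi}\sum_{|j|\le M}w(j/M)\,\e^{-\ii j\lambda}\,
 \widehat\gamma(|j|),\qquad
 \widehat\gamma(j)=\frac1T\sum_{t=j+1}^TX_tX_{t-j}.
\]
Write $\widetilde f_T=E\widehat f_T$ and
$Y_T=\sqrt{T/M}\,(\widehat f_T-\widetilde f_T)$. Let $\lambda_k=2\pi k/T$,
$1\le k\le\lfloor T/2\rfloor$, and let $(\xi_k)$ be a centered Gaussian vector
with the same covariance matrix as $(Y_T(\lambda_k))$. We study
\[
 d_T=\sup_{x\in\R}\Big|P\big(\max_k|Y_T(\lambda_k)|\le x\big)-G_T(x)\Big|,
 \qquad G_T(x)=P\big(\max_k|\xi_k|\le x\big).
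\]

At a single frequency, the distribution of $Y_T$ has skewness of order
$\sqrt{M/T}$. Velasco and Robinson (2001) give Edgeworth expansions in the
Gaussian case. For the maximum over a grid of about $M$ frequencies, Gumbel
limits were proved by Woodroofe and Van Ness (1967) and by Liu and Wu (2010).
The work closest to ours is Krei{\ss}, Leucht and Paparoditis (2024), cited below
as KLP. Their Theorem~1 shows that $d_T$ tends to zero at a polynomial rate. For
$M\asymp T^a$ its exponent approaches $(1-a)/14$ as the number of moments grows,
which gives $2/35$ for the customary choice $a=1/5$. Chang et al.\ (2023) obtain
a Gaussian approximation for spectral density matrices of high dimension.

The general theory of Gaussian approximation for maxima has since advanced
considerably. For sums of $n$ random vectors with possibly singular covariance,
the rate $n^{-1/2}$ is now known up to logarithms. See Chernozhukov et al.\
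(2026) and Lopes and Masini (2026) for independent summands, and Jirak, Peer and
Wu (2026) for dependent ones. Since $Y_T$ is essentially a sum of $T/M$ weakly
dependent blocks, these results point to the rate $\sqrt{M/T}$, and none of them
can give a rate faster than $T^{-1/2}$. For independent data, higher order
expansions for bands and maxima are studied in Hall (1993), Koike (2024) and the
preprint arXiv:2612.50355.

We show that $d_T$ is much smaller than $\sqrt{M/T}$. Under the conditions of
KLP on the process, and unless $a$ is small,
\begin{equation}\label{eq:intro}
 d_T=\Big(\frac{4W_3^2}{9\e\,W_2^3}+o(1)\Big)\frac{M(\log M)^3}{T},
\end{equation}
where, with $w$ extended by zero,
\[
 W_2=\int w^2(u)\,du,\qquad W_3=\iint w(u)w(u')w(u+u')\,du\,du'.
\]
For the Bartlett, Parzen, Tukey--Hanning and trapezoidal windows this covers all
$a>1/6$. It is natural to expect \eqref{eq:intro} for all $a\in(0,1)$. We prove
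this for linear processes whose innovations satisfy Cram\'er's condition, and we
disprove it in general. The best exponent valid under our assumptions is
$\min\{1-a,\frac12+a\}$.

The term of order $\sqrt{M/T}$ cancels because the statistic is two-sided. The
difficulty is to justify an expansion to an accuracy beyond $T^{-1/2}$ when the
data may be discrete. We add Gaussian noise of variance $s$ and expand for
fairly large $s$. We then show that the probability of interest is close to a
polynomial in $s$ of low degree, so that the expansion can be extrapolated to
very small $s$. This works because only a few frequencies compete for the
maximum, and because the characteristic function of $Y_T$ is very small in the
corresponding directions.

The assumptions are collected in Section~2. Section~3 gives the expansion and
the lower bound. Confidence bands are treated in Section~4, and Section~5
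contains the auxiliary lemmas and all proofs.

\section{Setting and Assumptions}

Dependence is measured as in Wu (2005). Let $(e_t)$ be i.i.d.\ and let $(e_t')$
be an independent copy. If $Y$ is a function of $(e_t)$ and $J\subset\Z$, then
$Y^J$ denotes the same function with $e_i$ replaced by $e_i'$ for $i\in J$.

\medskip\noindent
{\bf Assumption 1:} $X_t=g(e_t,e_{t-1},\dots)$ with $g$ measurable, $EX_t=0$ and
$E|X_t|^{16}<\infty$. For some $\alpha\ge3$,
\[
 \delta(j):=\|X_j-X_j^{\{0\}}\|_{16}\le C(1+j)^{-\alpha},\qquad j\ge0 .
\]

\noindent
{\bf Assumption 2:} $\min_\lambda f(\lambda)>0$.

\medskip\noindent
These are slightly weaker than Assumptions 1 and 2 of KLP, who require more than
sixteen moments and $\alpha>3$. They imply $|\gamma(j)|\le C(1+|j|)^{-\alpha}$,
so $f$ is continuously differentiable.

\medskip\noindent
{\bf Assumption 3:} $w:[-1,1]\to\R$ is symmetric and Lipschitz, $w(0)=1$, and
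$[0,1]$ is a finite union of intervals on which $w$ is monotone.

\medskip\noindent
KLP assume instead that $w$ is symmetric and differentiable with $w(0)=1$ and
$\int w=1$. Neither class contains the other. Ours excludes windows that
oscillate infinitely often, and it includes the compactly supported windows in
common use.

We say that $w$ has \emph{edge order} $q>0$ if $w(u)\asymp(1-|u|)^q$ on $[-1,1]$
and $w$ is infinitely differentiable on some open subinterval. For all other
windows we put $q=0$. Thus $q=0$ for the truncated window $w\equiv1$, $q=1$ for
the Bartlett and trapezoidal windows, $q=2$ for the Tukey--Hanning window and
$q=3$ for the Parzen window. Finally, let
\[
 \nu=\min\{q+1,\alpha-1\}\ge1,\qquad r_T=\frac{M(\log M)^3}{T},\qquad
 B_\vartheta=\frac{4(W_3-3\vartheta W_2^2)^2}{9W_2^3}\quad(\vartheta\in\R).
\]

\section{The Error of the Gaussian Approximation}

Our main result is the following expansion, in which $0\log0=0$.

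\begin{thm}\label{t:main}
Let Assumptions 1--3 hold and let $M\asymp T^a$ with $0<a<1$. Then, for every
$\eps>0$,
\begin{equation}\label{eq:main}
 \sup_{x\in\R}\Big|P\big(\max_k|Y_T(\lambda_k)|\le x\big)-G_T(x)
 -B_0\,r_T\,G_T(x)\log G_T(x)\Big|
 =o(r_T)+O\big(T^{-1/2+\eps}M^{-\nu}\big).
\end{equation}
The last term can be omitted if
\begin{equation}\label{eq:linear}
 X_t=\sum_{j\ge0}\psi_je_{t-j},\qquad Ee_0=0,\qquad
 \limsup_{|z|\to\infty}|E\e^{\ii ze_0}|<1 .
\end{equation}
In particular, \eqref{eq:intro} holds whenever $a>1/(2\nu+2)$, and under
\eqref{eq:linear} it holds for all $a\in(0,1)$.
\end{thm}

The last term in \eqref{eq:main} is needed even for bounded white noise.

\begin{thm}\label{t:lower}
Let the $X_t$ be independent with $P(X_t=\pm1)=1/2$. Let $w$ satisfy
Assumption~3 and be piecewise polynomial of degree at most $q_0$, with rational
coefficients. If $M\asymp T^a$ with $0<a<1/2$, then for every $\eps>0$ and all
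large even $T$,
\[
 d_T\ge T^{-1/2-\eps}M^{-q_0-1}.
\]
\end{thm}

\begin{remark}\leavevmode
\begin{itemize}
\item[(i)] The constant $B_0$ does not depend on the process, and it is positive
for every nonnegative window. For the Parzen window and $a=1/5$ we have
$\nu\ge2$, and $d_T/r_T$ tends to $B_0/\e\approx0.115$.
\item[(ii)] The truncated, Bartlett and Parzen windows have $q_0=q$. For the
first two, and for the third if $\alpha\ge5$, the exponent $\nu$ is therefore
optimal. The resulting thresholds $a>1/4$, $a>1/6$ and $a>1/10$ for
\eqref{eq:intro} cannot be lowered.
\item[(iii)] Theorem~\ref{t:main} always gives
$d_T=O(T^{-\min\{1-a,1/2+a\}+\eps})$. This exponent is the best one under
Assumptions 1--3, for every $a\in(0,1)$. To see this, take the truncated window,
with Gaussian white noise if $a\ge1/4$ and with random signs if $a<1/4$.
\end{itemize}
\end{remark}

\begin{remark}
We do not determine the subpolynomial factor in the discreteness term. When
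$q+1>\alpha-1$, we do not know whether the restriction $\nu\le\alpha-1$ is
necessary. We also make no claim that the moment and dependence conditions are
minimal.
\end{remark}

\section{Coverage of Confidence Bands for the Spectral Density}

To obtain bands whose width follows the size of $f$, one divides the deviation
by $\widehat f_T$ or by $\widetilde f_T$. We allow any combination of the two.
For fixed $\vartheta\in\R$ and $x>0$ let
\[
 \mathcal C_T(x)=\big\{|Y_T(\lambda_k)|\le x\big(\vartheta\widehat f_T(\lambda_k)
 +(1-\vartheta)\widetilde f_T(\lambda_k)\big)\text{ for all }k\big\}.
\]
If $z=x\sqrt{M/T}$ is small, this is the event that the intervals
\begin{equation}\label{eq:band}
 \Big[\widehat f_T(\lambda_k)\frac{1-\vartheta z}{1+(1-\vartheta)z},\;
 \widehat f_T(\lambda_k)\frac{1+\vartheta z}{1-(1-\vartheta)z}\Big]
\end{equation}
cover $\widetilde f_T(\lambda_k)$ for all $k$. The band of KLP corresponds to
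$\vartheta=1$. Put
$\widetilde G_T(x)=P(\max_k|\xi_k|/\widetilde f_T(\lambda_k)\le x)$.

\begin{thm}\label{t:bands}
Under the assumptions of Theorem~\ref{t:main}, for every $\eps>0$,
\[
 \sup_{x>0}\Big|P(\mathcal C_T(x))-\widetilde G_T(x)
 -B_\vartheta\,r_T\,\widetilde G_T(x)\log\widetilde G_T(x)\Big|
 =o(r_T)+O\big(T^{-1/2+\eps}M^{-\nu}\big).
\]
The last term can be omitted under \eqref{eq:linear}.
\end{thm}

\begin{remark}\leavevmode
\begin{itemize}
\item[(i)] Let $a>1/(2\nu+2)$ and let $x$ be the $p$-quantile of
$\widetilde G_T$. The band \eqref{eq:band} then has coverage
$p+(B_\vartheta\,p\log p+o(1))r_T$, so it undercovers when $B_\vartheta>0$. The
choice $\vartheta=W_3/(3W_2^2)$ removes the leading error, in the same way as
the transformation of Wilson and Hilferty (1931) removes the skewness of a
chi-square variable. For the Parzen window this is $\vartheta\approx0.38$, while
$B_1\approx0.83$.
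\item[(ii)] Theorem~\ref{t:bands} concerns the Gaussian approximation only. In
practice the quantile must be estimated, for example by the multiplier bootstrap
of KLP. That causes a further error, which we do not study.
\end{itemize}
\end{remark}

\section{Auxiliary Results and Proofs}

\subsection{Notation and tools}

Throughout, $\eps>0$ is small and fixed, and $T$ is large. The positive
constants $c,C,C_1,\dots$ depend neither on $T$ nor on $\eps$. We write
$A\prec B$, or $A=O_\prec(B)$, if $|A|\le T^{C\eps}B$. Since $\eps$ is chosen
last, a factor $T^{C\eps}$ is smaller than any given power $T^c$. A quantity is
\emph{negligible} if it is $O(T^{-K})$ for every $K$. Euclidean norms are denoted
by $|\cdot|$. Letters introduced inside a proof are local to it. We put
\[
 \eta=\sqrt{M/T},\qquad w_j=w(j/M),\qquad \nu_1=\min\{q+\tfrac12,\alpha-1\}.
\]

We use the classical inequalities of Bernstein, Markov and Chebyshev for
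polynomials, Gaussian concentration, Slepian's lemma and the next two results.
For martingale differences $Y_i$ in $\R^d$ and $p\ge2$,
\begin{equation}\label{eq:pinelis}
 \Big\|\,\big|\textstyle\sum_iY_i\big|_\infty\Big\|_p\le C_p\sqrt{\log(2d)}\,
 \Big(\big\|\max_i|Y_i|_\infty\big\|_p
 +\big\|(\sum_iE_{i-1}|Y_i|_\infty^2)^{1/2}\big\|_p\Big).
\end{equation}
This is Theorem~4.1 of Pinelis (1994) in the space $\ell^{2+\log d}$. If a
Gaussian vector $Y\in\R^d$ has arbitrary mean and all variances at least $c$,
then Nazarov's inequality (Chernozhukov, Chetverikov and Kato, 2017) states that
\begin{equation}\label{eq:nazarov}
 \sup_xP(|\max_iY_i-x|\le\ell)\le C\ell\sqrt{\log(2d)} .
\end{equation}

Let $\iota_0=1/2$ and $\iota_j=1$ for $j\ge1$. To each
$y=(y_0,\dots,y_M)\in\R^{M+1}$ we attach the cosine polynomial
\[
 y(\lambda)=\langle\av(\lambda),y\rangle,\qquad
 \av_j(\lambda)=\frac{\iota_jw_j\cos(j\lambda)}{\pi\sqrt M}.
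\]
The function $b$ is either $1$, for Theorems~\ref{t:main} and~\ref{t:lower}, or
$\widetilde f_T$, for Theorem~\ref{t:bands}. As $\sum|j\gamma(j)|<\infty$, we
have $|\widetilde f_T-f|\le C/M$ and $|\widetilde f_T'|\le C$. By Bernstein's
inequality, the $d$-th derivative of $y(\cdot)/b$ is bounded by
$C_dM^d\sup|y(\cdot)/b|$.

Let $\GG$ be the grid on $[0,\pi]$ with mesh $\pi/(M\lceil\log^2T\rceil)$. The
\emph{cell} of $\mu\in\GG$ consists of the points of $[0,\pi]$ within half a mesh
of $\mu$. Put $D=\lceil\log T/\sqrt{\log\log T}\,\rceil$, let $y_\mu(\cdot)$ be
the Taylor polynomial of $y(\cdot)$ at $\mu$ of degree $D-1$, and define
\[
 F_\mu(y)=\sup\{|y_\mu(\lambda)|/b(\lambda):\lambda\text{ in the cell of }\mu\},
 \qquad F(y)=\max_{\mu\in\GG}F_\mu(y).
\]
Here $C^D=T^{o(1)}$, while $C^D/D!$ is negligible. Hence $y_\mu$ reproduces
$y(\cdot)$ within distance $C/M$ of $\mu$, up to a negligible multiple of
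$\sup|y(\cdot)|$. In particular, $F(y)$ equals $\sup|y(\cdot)/b|$ up to a
negligible relative error.

Let $n_0=T^{3\eps}$ and $n=\lceil T^{4\eps}\rceil$. Call $S\subset\GG$
\emph{small} if $|S|\le4n_0$. Let $E_S$ be the space of vectors
\begin{equation}\label{eq:theta}
 \theta_j=\iota_jw_jp(j),\qquad
 p(j)=\sum_{\mu\in S}\re\big(\e^{\ii j\mu}p_\mu(j/M)\big),
\end{equation}
where the $p_\mu$ are complex polynomials of degree less than $D$. Let $\Pi_S$ be
the orthogonal projection on $E_S$. For $\mu\in S$, $F_\mu(y)$ depends only on
$\Pi_Sy$. For small $S$ we have $\dim E_S\le2D|S|\le n$. Define
\[
 \Theta=\bigcup_{S\text{ small}}E_S,\qquad
 |y|_*=\max\Big\{M^{-1/2}|y|_\infty,\ \max_{S\text{ small}}|\Pi_Sy|\Big\}.
\]
Then $F(y)\le C|y|_*$ and $|y|\le CM|y|_*$. For random vectors write
$\|Y\|_{*,p}=\|\,|Y|_*\|_p$. Derivatives carry the norm of multilinear forms
with respect to $|\cdot|_*$, and tensors carry the dual norm.

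There are at most $T^{2n}$ small sets, and the unit sphere of each $E_S$ has a
$\frac12$-net with at most $5^n$ points. So $|\cdot|_*$ is within a factor 2 of a
maximum of $d$ linear forms with $\log d\prec1$, and \eqref{eq:pinelis} applies
to it. Revealing the innovations one at a time gives
\begin{equation}\label{eq:ES}
 \|Y-Y^J\|_{*,p}\prec\Big(\sum_{i\in J}\|Y-Y^{\{i\}}\|_{*,p}^2\Big)^{1/2},
 \qquad p\ge2.
\end{equation}
With $J=\Z$ this also bounds $Y-EY$. For real $Y$ the same holds with a constant
in place of $T^{C\eps}$.

\subsection{Moments and cumulants}

The first lemma shows that vectors in $\Theta$ are spread out. Its proof follows
an idea of Hal\'asz and of K\'os (2008); see also Erd\'elyi (2017).

\begin{lemma}\label{l:turan}
Let $\theta$ and $p$ be as in \eqref{eq:theta}, with $S$ small. For all integers
$j$ and $h\ne0$,
\begin{equation}\label{eq:turan}
 |p(j)|\le\e^2\sum_{l=1}^{n^3}|p(j+lh)| .
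\end{equation}
Moreover, $|\theta|_\infty\le Cn^{9/2}M^{-1/2}|\theta|$. In particular, the
coordinate unit vectors have $|\cdot|_*$-norm $O_\prec(M^{-1/2})$.
\end{lemma}

\begin{proof}
Let $r=1-1/n$ and $H(z)=(1-z)(1-(rz)^{n^2})/(1-rz)$. This is a polynomial of
degree $n^2$ with $H(0)=1$ and $H(1)=0$. On the unit circle
$|1-rz|\ge\frac{1+r}2|1-z|$, so $|H|\le(1+1/n)^2$ there. Let $z_1,z_2,\dots$ list
the numbers $\e^{\pm\ii\mu}$, $\mu\in S$, each $D$ times. The polynomial
$\prod_iH(z_i^{-h}z)$ has constant term 1, degree at most $n^3$ and coefficients
bounded by $\e^2$. Evaluated at the shift by $h$, it annihilates $p$. This proves
\eqref{eq:turan}.

Every $u\in[0,1]$ is an endpoint of an interval in $[0,1]$, of fixed length $c$,
on which $|w|\ge|w(u)|/2$. Indeed, $|w|$ is piecewise monotone. On a piece where
it is not identically zero, move from $u$ towards the end at which $|w|$ is
largest. If $u$ is within $c$ of that end, move in the other direction and use
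continuity. Now apply \eqref{eq:turan} in the direction chosen for $u=j/M$,
average over $1\le|h|\le cM/n^3$, and use the Cauchy--Schwarz inequality for each
$l$.
\end{proof}

As in Liu and Wu (2010), we approximate $X_t$ by
$X^{(L)}_t=E(X_t\mid e_t,\dots,e_{t-L})$, with $X^{(\infty)}=X$. For a centered
stationary causal process $Z$, let $\delta^Z(j)$ be its dependence coefficients
in $L^{16}$, which vanish for $j<0$, and let $\Delta(Z)=\sum_j\delta^Z(j)$. The
coefficients of $X^{(L)}$ are at most $\delta(j)$, and \eqref{eq:ES} gives
$\|X_t-X_t^{(L)}\|_{16}\le CL^{1/2-\alpha}$. We therefore have
\begin{equation}\label{eq:Delta}
 \Delta(X-X^{(L)})\le CL^{3/2-\alpha},\qquad
 |EZ_0Z_j'|\le\sum_i\delta^Z(i)\delta^{Z'}(i+j),
\end{equation}
where the second bound follows from the orthogonality of martingale projections.
For an interval $I\subset[1,T]$, let $V_I^{(L)}\in\R^{M+1}$ be the centered
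version of $(T^{-1/2}\sum_{t\in I,\,t>j}X_t^{(L)}X_{t-j}^{(L)})_{j}$, and let
$V^{(L)}=V^{(L)}_{[1,T]}$. Thus $Y_T(\lambda)=V^{(\infty)}(\lambda)$.

\begin{lemma}\label{l:mom}
Let $1\le L\le L'\le\infty$ and $N\ge\max\{|I|,M\}$.
\begin{itemize}
\item[(i)] $\|V_I^{(L)}\|_{*,8}\prec\sqrt{N/T}$ and
$\|V_I^{(L')}-V_I^{(L)}\|_{*,8}\prec L^{-3/2}\sqrt{N/T}$.
\item[(ii)] $\|V^{(L)}-(V^{(L)})^J\|_{*,8}\prec\sqrt{|J|/T}$, and the operator
norm of $\Cov V^{(L)}$ is at most $C$.
\item[(iii)] $\|V^{(\infty)}-V^{(L)}\|_{*,8}\prec L^{-2}$ if $L\ge M$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:ES}, Young's inequality and Lemma~\ref{l:turan},
\begin{equation}\label{eq:lin}
 \Big\|\sum_ju_jZ_j\Big\|_{16}\le C|u|\Delta(Z),\qquad
 \big\|(Z_{t\pm j})_{0\le j\le M}\big\|_{*,16}\prec\Delta(Z).
\end{equation}
The second bound remains true if some coordinates are replaced by zero. Let
$R=(\sum_{t\in I,\,t>j}Z_tZ'_{t-j})_j$. Changing $e_i$ first in $Z$ and then in
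$Z'$, we get from \eqref{eq:lin} and H\"older's inequality that
\[
 \|R-R^{\{i\}}\|_{*,8}\prec\Delta(Z')\sum_{t\in I}\delta^Z(t-i)
 +\Delta(Z)\sum_{t\in I-[0,M]}\delta^{Z'}(t-i).
\]
The right side is at most $2\Delta(Z)\Delta(Z')$, and its $\ell^2$ norm in $i$ is
at most $C\sqrt N\Delta(Z)\Delta(Z')$. With \eqref{eq:ES} and \eqref{eq:Delta},
this proves (i) and the first part of (ii). The same argument for
$\langle\theta,R\rangle$, with the first bound in \eqref{eq:lin}, proves the
second part.

For (iii), let $Z=X^{(2L)}-X^{(L)}$. Then $\sqrt T(V^{(2L)}-V^{(L)})$ is the
centered version of
\[
 \sum_{t=1}^TZ_t\,\big(X^{(2L)}_{t-j}\ind_{t-j\ge1}
 +X^{(L)}_{t+j}\ind_{t+j\le T}\big)_j .
\]
The summands are $4L$-dependent and have $\|\cdot\|_{*,8}$-norm
$O_\prec(L^{-5/2})$. Applying \eqref{eq:pinelis} on each residue class modulo
$4L+1$ bounds the centered sum by $O_\prec(\sqrt{TL}\,L^{-5/2})$. It remains to
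sum over $L,2L,4L,\dots$.
\end{proof}

From now on we fix
\[
 L=\lfloor T\eta^{3/4}\rfloor\asymp T^{5/8}M^{3/8},\qquad V=V^{(L)},\qquad
 \Sigma=\Cov V .
\]
Let $\xi\sim N(0,\Sigma)$ and $\zeta\sim N(0,I_{M+1})$ be independent of each
other and of all innovations. Let $\kappa_r$ be the $r$-th cumulant tensor of
$V$, and put $\varrho(\lambda)=M^{-1}\sum_{|j|\le M}w_j^2\cos(j\lambda)$.

\begin{lemma}\label{l:cum}
The following hold uniformly in frequencies from $[0,\pi]$.
\begin{itemize}
\item[(i)] $\|\kappa_r\|\prec\eta^{\min\{r-2,3\}}$ for $3\le r\le7$.
\item[(ii)] $\Cov(V(\lambda),V(\mu))=\widetilde f_T(\lambda)\widetilde f_T(\mu)
\{\varrho(\lambda-\mu)+\varrho(\lambda+\mu)\}+O(T^{-c})$.
\item[(iii)] For $r=3,4$, the joint cumulant of $V(\mu_1),\dots,V(\mu_r)$ is
$O(\eta^{r-2})$. For $r=3$ it is $o(\eta)$ if two of the $\mu_i$ differ by at
least $M^{-1/2}$. It equals $(2W_3f^3(\mu)+o(1))\eta$ if all three equal a point
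$\mu$ at distance at least $(\log T)/M$ from $0$ and $\pi$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $L_1<L_2\le L$ and $N=\max\{L_2,M\}$, and cut $[1,T]$ into blocks of length
$2N+1$, the last one possibly shorter. The block sums of $V^{(L_1)}$ and
$V^{(L_2)}$ are jointly 1-dependent, so only $O(T/N)$ of their joint cumulants of
order $r$ are nonzero. By multilinearity and Lemma~\ref{l:mom}(i), for
$2\le r\le7$,
\[
 \|\kappa_r(V^{(L_2)})\|\prec(N/T)^{r/2-1},\qquad
 \|\kappa_r(V^{(L_2)})-\kappa_r(V^{(L_1)})\|\prec(N/T)^{r/2-1}L_1^{-3/2}.
\]
Let $L_0=\lfloor M^{1/9}\rfloor$. Summing along $L_0,M,2M,4M,\dots,L$ proves
(i). It also shows that
$\|\kappa_r-\kappa_r(V^{(L_0)})\|\prec\eta^{r-2}L_0^{-3/2}$ for $r\le4$. So it
suffices to prove (ii) and (iii) for $Z=X^{(L_0)}$.

Up to centering, $V^{(L_0)}(\mu)=Z^\top A_\mu Z$, where
$A_\mu(t,t')=(2\pi)^{-1}(TM)^{-1/2}w_{t-t'}\cos((t-t')\mu)$. Expand the joint
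cumulant of $r$ such forms over the indecomposable partitions of the $2r$ factors
(Brillinger, 1981, Theorem 2.3.2). Singletons contribute zero. By
$L_0$-dependence, a partition with $k$ blocks contributes at most
$C(TM)^{-r/2}TM^{k-1}L_0^{2r}$. For $k<r\le4$ this is $O(\eta^{r-2}/L_0)$. The
pair partitions contribute $O(\eta^{r-2})$, because the autocovariances are
summable. For $r=2,3$ their sum is
$2^{r-1}(r-1)!\,\tr\prod_i(A_{\mu_i}\Gamma)$, where $\Gamma$ is the covariance
matrix of $Z_1,\dots,Z_T$.

Let $f_0$ be the spectral density of $Z$. By \eqref{eq:Delta},
$|f_0-f|\le C/L_0$. The weights $w_j$, extended by zero, have bounded variation.
Hence the absolute values of the entries of $A_\mu\Gamma-2\pi f_0(\mu)A_\mu$ add
up to at most $C(TM)^{-1/2}TL_0$. We may therefore replace $A_\mu\Gamma$ by
$2\pi f(\mu)A_\mu$ in the traces, with an error $O(\eta^{r-2}/L_0)$. For $r=2$
this gives (ii). For $r=3$ it gives, up to $o(\eta)$,
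\[
 \eta f(\mu_1)f(\mu_2)f(\mu_3)\sum_{\omega_i=\pm\mu_i}\frac1{M^2}
 \sum_{j_1+j_2+j_3=0}w_{j_1}w_{j_2}w_{j_3}\,
 \e^{\ii(j_1\omega_1+j_2\omega_2+j_3\omega_3)},
\]
where the outer sum is over the eight choices of signs. The normalized inner sum
tends to $W_3$ if $\omega_1=\omega_2=\omega_3$. By summation by parts it is at
most $C/(M\dist(\omega_i-\omega_l,2\pi\Z))$ for each $i\ne l$. This proves (iii).
\end{proof}

We record some consequences for $0\le s\le1$. The covariance function of
$\zeta(\cdot)$ is
\begin{equation}\label{eq:covzeta}
 \langle\av(\lambda),\av(\mu)\rangle
 =(2\pi)^{-2}\{\varrho(\lambda-\mu)+\varrho(\lambda+\mu)\}+O(1/M).
\end{equation}
The error terms here and in Lemma~\ref{l:cum}(ii) are trigonometric polynomials
of degree at most $2M$ in each variable. By Bernstein's inequality, they obey the
same bounds after a fixed number of differentiations in $M\lambda$ and $M\mu$.
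Summation by parts gives
$|\varrho^{(d)}(\lambda)|\le C_dM^d/(1+M\dist(\lambda,2\pi\Z))$. Write
$y[t]=y(t/M)/b(t/M)$. For the process $Z(t)=(\xi+\sqrt s\zeta)[t]$ on
$[0,\pi M]$ we obtain
\begin{equation}\label{eq:decay}
 |\Cov(Z^{(d)}(t),Z^{(d')}(t'))|\le C\big((1+|t-t'|)^{-1}+T^{-c}\big),
 \qquad 0\le d,d'\le3,
\end{equation}
where the superscripts denote derivatives. Next,
$\varrho(0)+\varrho(2\lambda)\ge c$, since $w\ge1/2$ near zero and
$\cos^2z+\cos^22z\ge c$. So the variances of $Z$ are bounded below. Applying
\eqref{eq:nazarov} on a grid of mesh $T^{-3}$ shows that, for every interval
$I\subset[0,\pi M]$, all $x$ and all $y$ with $F(y)\le1$,
\begin{equation}\label{eq:anti}
 P\Big(\big|\sup_{t\in I}|Z(t)+y[t]|-x\big|\le\ell\Big)\le C(\ell+T^{-2})\log T.
\end{equation}

\subsection{The expansion in the presence of noise}

Call $h:\R^{M+1}\to\R$ \emph{regular} if it is smooth and
$\sup\|\nabla^rh\|\prec1$ for $0\le r\le14$. Write
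$\kappa_r(\nabla)h=\langle\kappa_r,\nabla^rh\rangle$. The next lemma is an
expansion of the kind developed by Barbour (1986) and Rinott and Rotar (2003).

\begin{lemma}\label{l:edge}
Let $v$ be a fixed vector with $|v|_*\prec\eta$, and put
\[
 \mathcal K=\partial_v+\tfrac16\kappa_3(\nabla),\qquad
 \mathcal D=\tfrac12\mathcal K^2+\tfrac1{24}\kappa_4(\nabla).
\]
For regular $h$,
\[
 Eh(V+v)=E(1+\mathcal K+\mathcal D)h(\xi)+O_\prec(\eta^{9/4})
 =Eh(\xi)+O_\prec(\eta).
\]
\end{lemma}

\begin{proof}
Write $V=\sum_iY_i$ with $O(T/L)$ centered 1-dependent block sums satisfying
$\|Y_i\|_{*,8}\le\bar\eta\prec\sqrt{L/T}$. We claim the following for
$0\le k\le7$. Let $W$ be a random tensor that is a function of the $Y_i$ with
$|i-i_0|\le\rho$, and suppose that $\|W\|$ has $L^{8/(8-k)}$-norm at most
$\omega$. Then there are nonrandom tensors $\tau_r$ such that, for every smooth
tensor-valued $\phi$ with bounded $k$-th derivative,
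\[
 \Big|E\langle W,\phi(V)\rangle-\sum_{r<k}\langle\tau_r,E\nabla^r\phi(V)\rangle\Big|
 \le C_{k,\rho}\,\omega\bar\eta^k\sup\|\nabla^k\phi\| .
\]
This is clear for $k=0$. For $k\ge1$ let $U=\sum_{|i-i_0|\le\rho+1}Y_i$ and
$\bar W=W-EW$. As $V-U$ is independent of $W$, Taylor's formula and H\"older's
inequality give
\[
 0=E\langle\bar W,\phi(V-U)\rangle
 =\sum_{r<k}\frac{(-1)^r}{r!}E\langle\bar W\otimes U^{\otimes r},\nabla^r\phi(V)\rangle
 +O\big(\omega\bar\eta^k\sup\|\nabla^k\phi\|\big).
\]
The claim follows by applying the case $k-r$ to each term with $r\ge1$.

Take $W=Y_i$, $k=7$ and $\phi=\nabla h$, and sum over $i$. As
$(T/L)\bar\eta^8\prec\eta^{9/4}$, there are symmetric tensors $\tau_r'$, not
depending on $h$, with
\[
 E\langle V,\nabla h(V)\rangle=\sum_{r=1}^7\langle\tau_r',E\nabla^rh(V)\rangle
 +O_\prec\big(\eta^{9/4}\sup\|\nabla^8h\|\big).
\]
For polynomials of degree at most 7 the remainder vanishes. For these, the
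recursion between moments and cumulants is the same identity with
$\kappa_r/(r-1)!$ in place of $\tau_r'$. Induction on the degree gives
$\tau_r'=\kappa_r/(r-1)!$.

Let $V_t=t^3v+tV+\sqrt{1-t^2}\,\xi$. Gaussian integration by parts cancels the
term with $\kappa_2$, and Lemma~\ref{l:cum}(i) bounds the terms with $r\ge5$.
Hence
\[
 \frac d{dt}Eh(V_t)=3t^2E\mathcal Kh(V_t)+\frac{t^3}6E\kappa_4(\nabla)h(V_t)
 +O_\prec(\eta^{9/4}).
\]
This gives first $Eh(V_t)=Eh(\xi)+O_\prec(\eta)$. Applying that to
$\eta^{-1}\mathcal Kh$ and integrating gives
$Eh(V_t)=E(1+t^3\mathcal K)h(\xi)+O_\prec(\eta^2)$. Finally, apply the second
formula to $\eta^{-1}\mathcal Kh$ and the first to
$\eta^{-2}\kappa_4(\nabla)h$, and integrate once more. Only derivatives of order
at most 14 have been used.
\end{proof}

Let $\sigma_*=\sqrt{W_2}\max f$ if $b=1$, and $\sigma_*=\sqrt{W_2}$ if
$b=\widetilde f_T$. Put
\[
 x_0=\sigma_*\sqrt{2\log M},\qquad x_1=(1-\eps)x_0,\qquad G(x)=P(F(\xi)\le x).
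\]
In the remaining lemmas $x\in[x_1+3,\log T]$. If $b=1$, we take $\vartheta=0$,
$\beta=0$ and $v=0$. Otherwise we take any $\beta=(\vartheta+o(1))x^2\eta$ and
$v_j=-\beta\sqrt M(1-j/T)\gamma(j)$. In both cases $v[t]=-\beta$ for all $t$, and
$|v|_*\prec\eta$ by Lemma~\ref{l:turan}. The parameters $x$, $\beta$ and $s$ may
depend on $T$ in any way within their ranges, so the estimates are uniform in
them. Let
\[
 \Psi_s(y)=P\big(F(\xi+\sqrt s\zeta+y)\le x\big).
\]

We need a smooth count of the cells in which $y$ is large. Let
$\varsigma(z)=\sum_\pm(1+T^{2(x_1\pm z)})^{-1}$. Then $\varsigma(z)\ge1/2$ for
$|z|\ge x_1$, $\varsigma(z)\le2T^{-2}$ for $|z|\le x_1-1$, and
$|\varsigma^{(r)}|\le C_r(\log T)^r\varsigma$. Fix a smooth
$\chi_0:\R\to[0,1]$ that equals 1 on $(-\infty,1]$ and 0 on $[2,\infty)$, and put
\[
 \chi(y)=\chi_0\Big(n_0^{-1}\sum_{\mu\in\GG}\varsigma\big(y(\mu)/b(\mu)\big)\Big).
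\]
The bound on $\varsigma^{(r)}$ shows that $\chi$ is regular.

\begin{lemma}\label{l:loc}\leavevmode
\begin{itemize}
\item[(i)] If $F(y)\le x+2$, then $F_\mu(y)\ge x-2$ implies
$|y(\mu)|/b(\mu)\ge x_1$. If also $\chi(y)>0$, the set of such $\mu$ is small.
\item[(ii)] Outside an event of negligible probability, $\chi(\xi+y)=1$ for all
$y$ with $F(y)\le1$. Moreover, $E(1-\chi(V+v))\prec\eta^{9/4}$.
\item[(iii)] Let $T^{-C\eps}\le s\le T^{-\eps}$. Then
$\|\nabla^r\Psi_s(y)\|\prec1$ for $r\le7$ and $F(y)\le1/2$, and
\[
 P\big(F(V+v+\sqrt s\zeta)\le x\big)=\Psi_s(0)+\mathcal D\Psi_s(0)+O_\prec(\eta^{9/4}).
\]
\item[(iv)] $G(x_1+6)$ is negligible, and $1-G(C\sqrt{\log T})\le T^{-2}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) On each cell $y(\cdot)/b$ varies by at most $CF(y)/\log^2T=o(1)$. Each of
the points in question adds at least $1/2$ to the sum defining $\chi$.

(ii) By Lemma~\ref{l:cum}(ii),
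\begin{equation}\label{eq:var}
 \Var\big(\xi(\mu)/b(\mu)\big)\le
 \begin{cases}\sigma_*^2+o(1)&\text{if }\dist(\mu,\{0,\pi\})\ge(\log T)/M,\\
 2\sigma_*^2+o(1)&\text{otherwise.}\end{cases}
\end{equation}
The second case concerns $O(\log^3T)$ points of $\GG$. Let
$\Phi(y)^2=\sum_\mu(|y(\mu)|/b(\mu)-x_1+3)_+^2$. Then
$E\Phi(\xi)^2\le M^{1-(1-\eps)^2+o(1)}\le T^{2\eps}$. By the discrete Parseval
identity, $\Phi$ is Lipschitz with constant $C\log T$. Since $\Sigma$ is bounded,
Gaussian concentration gives $\Phi(\xi)\le2T^\eps$ outside a negligible event. In
that case at most $4T^{2\eps}$ points $\mu$ have $|\xi(\mu)|/b(\mu)\ge x_1-2$,
which proves the first claim. The second follows by applying Lemma~\ref{l:edge}
to $\chi$.

(iii) Let $H(y)=P(F(y+\sqrt s\zeta)\le x)$. For any bounded measurable $g$,
differentiating the Gaussian density gives
\begin{equation}\label{eq:herm}
 \big|\nabla_y^rEg(y+\sqrt s\zeta)[u_1,\dots,u_r]\big|
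 \le C_rs^{-r/2}\|g(y+\sqrt s\zeta)\|_2\prod_i|u_i| .
\end{equation}
The event $\sqrt sF(\zeta)\ge1$ has negligible probability. So the derivatives of
$H$ are negligible where $F(y)>x+1$. Now fix $y$ with $F(y)\le x+1$ and
$\chi(y)>0$. The set $S=\{\mu:F_\mu(y)\ge x-1\}$ is small. By \eqref{eq:herm},
replacing $F$ by $\max_{\mu\in S}F_\mu$ changes the derivatives of $H$ at $y$
negligibly. The new function depends only on $\Pi_Sy$. For it, \eqref{eq:herm}
holds with $|\Pi_Su_i|\le|u_i|_*$ in place of $|u_i|$. Hence $h=\chi H$ is
regular.

By (ii) and \eqref{eq:herm}, the difference between
$\nabla^r\Psi_s(y)=E\nabla^rH(\xi+y)$ and $E\nabla^rh(\xi+y)$ is negligible for
$F(y)\le1/2$. Also $|EH(V+v)-Eh(V+v)|\prec\eta^{9/4}$. Apply Lemma~\ref{l:edge}
to $h$, and note that $\mathcal K\Psi_s(0)=0$ because $\Psi_s$ is even.

(iv) Choose an interval of length $1/\log T$, at distance at least $1/\log T$
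from $0$ and $\pi$, on which $\sqrt{W_2}f/b=\sigma_*+o(1)$. In it take
$N=M^{1-\eps/2-o(1)}$ points with spacing $M^{-1+\eps/2}$. The correlations of
$\xi(\cdot)$ between these points are at most $r=CM^{-\eps/2}$. Let $Z_0$ be
standard normal. By Slepian's lemma,
\[
 G(x_1+6)\le P(\sqrt rZ_0<-1)+P\big(Z_0\le(1-\eps+o(1))\sqrt{2\log M}\big)^N .
\]
This is negligible, as $1-\eps/2>(1-\eps)^2$. The upper tail bound is a union
bound over $\GG$.
\end{proof}

We evaluate $\mathcal D\Psi_s(0)$ by a Poisson approximation with polynomially
small error. Approximations of this accuracy for stationary Gaussian processes go
back to Konakov and Piterbarg (1983). Our argument uses the first passage formula
of Durbin and Rychlik; see Rychlik (1987) and Aza\"is and Wschebor (2009).

\begin{lemma}\label{l:poisson}
For $T^{-C\eps}\le s\le T^{-\eps}$,
$\mathcal D\Psi_s(0)=B_\vartheta\,r_T\,G(x)\log G(x)+o(r_T)$.
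\end{lemma}

\begin{proof}
\emph{Step 1: Poisson approximation.} Let $|y|_*\le1/\log T$,
$Z(t)=(\xi+\sqrt s\zeta)[t]$ and $Z_y=Z+y[\cdot]$. Let $K=T^{c_1}$, with
$c_1<a/2$ chosen below, and $I=[K,\pi M-K]$. By Lemma~\ref{l:cum}(ii) and the
remarks after it, uniformly in $t\in I$,
\[
 \sigma^2(t):=\Var Z(t)=W_2(f/b)^2(t/M)+o(1),\quad \Var Z'(t)\asymp1,\quad
 \Cov(Z(t),Z'(t))=O(T^{-c}).
\]
Write $E(Z(\cdot)\mid Z(t),Z'(t))=g_1(\cdot)Z(t)+g_2(\cdot)Z'(t)$. The $g_i$ and
their first two derivatives obey the bound in \eqref{eq:decay}. Further,
$g_1(t+\cdot)$ converges in $C^2$ on compact sets to
\[
 R_w(\cdot)=W_2^{-1}\int w^2(u)\cos(u\,\cdot)\,du,
\]
which is the characteristic function of a density. So there are constants
$t_0>0$ and $c_0\in(0,\frac12)$, not depending on $c_1$, such that
\begin{equation}\label{eq:shape}
 g_1\ge\tfrac12\text{ and }g_1''\le-c_0\text{ within distance }t_0\text{ of }t,
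 \qquad |g_1|\le1-c_0\text{ elsewhere}.
\end{equation}
Given $Z_y(t)=x$ and $Z_y'(t)=z$, the process $Z_y$ is distributed as
\[
 \bar Z=Z_y+(x-Z_y(t))g_1+(z-Z_y'(t))g_2 .
\]
Let $\Omega$ be the event that $|Z_y|$, $|Z_y'|$ and $|Z_y''|$ are at most $c_2x$
on $[t-K,t]$, and let $0\le z\le c_2x$. Choose $c_2$ so small that, on $\Omega$,
the function $\bar Z-xg_1$ and its second derivative are bounded by $c_0x/2$ on
$[t-K,t]$. By \eqref{eq:decay} and Gaussian concentration, the bounds defining
$\Omega$ fail on a given unit interval of $[0,\pi M]$ with probability at most
$C\e^{-cx^2}$. Choose $c_1$ so that this is at most $T^{-2c_1}$ for $x\ge x_0/2$.
Then $P(\Omega^c)\le CT^{-c_1}$. The same bound holds for the probability that
$|Z_y|$ exceeds $x$ somewhere outside the interior of $I$.

On $\Omega$, \eqref{eq:shape} shows that $|\bar Z|<x$ on $[t-K,t-t_0]$, and that
$\bar Z$ is positive and concave on $[t-t_0,t]$. As $\bar Z(t)=x$ and
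$\bar Z'(t)\ge0$, we get $|\bar Z|\le x$ on $[t-K,t]$. To the left of $t-K$ we
have $|\bar Z-Z_y|\le CxT^{-c}$. With $Q(t)=P(\sup_{[K,t]}|Z_y|\le x)$, the bound
\eqref{eq:anti} therefore yields
\begin{equation}\label{eq:palm}
 P\big(\sup\nolimits_{[K,t]}|\bar Z|\le x\big)=Q(t)+O(T^{-c}).
\end{equation}
The same holds at the level $-x$, with $-z$ in place of $z$.

For almost every $x$, the levels $\pm x$ are almost surely regular values of
$Z_y$. The first exit from $[-x,x]$ is then the only point $t$ at which, for one
of the signs, $\pm Z_y(t)=x$, $\pm Z_y'(t)>0$ and $\sup_{[K,t]}|Z_y|=|Z_y(t)|$.
Counting such points with the area formula shows, for almost every $x$, that $Q$
is absolutely continuous with
\[
 -Q'(t)=\sum_\pm p_t(\pm x)\,
 E\Big[(\pm Z_y'(t))_+\ind\big\{\sup\nolimits_{[K,t]}|Z_y|\le x\big\}
 \Bigm|Z_y(t)=\pm x\Big].
\]
Here $p_t$ is the density of $Z_y(t)$. Without the indicator, the right side
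equals $\sum_\pm m_t(\pm y[t],\pm\frac d{dt}y[t])$, where
\[
 m_t(z_0,z_1)=\frac{\e^{-(x-z_0)^2/(2\sigma^2(t))}}{\sqrt{2\pi}\,\sigma(t)}\,
 E\big(\sigma_1(t)Z_0+\rho(t)(x-z_0)+z_1\big)_+ ,
\]
$Z_0$ is standard normal, $\sigma_1\asymp1$ and $\rho=O(T^{-c})$. Slopes larger
than $c_2x$ carry only a fraction $O(T^{-c})$ of this expectation. By
\eqref{eq:palm}, $-Q'=(Q+O(T^{-c}))\sum_\pm m_t$. Solving this linear equation
gives
\begin{equation}\label{eq:poisson}
 \Psi_s(y)=\e^{-\Lambda(y)}+O(T^{-c}),\qquad
 \Lambda(y)=\sum_\pm\int_Im_t\big(\pm y[t],\pm\tfrac d{dt}y[t]\big)\,dt .
\end{equation}
By continuity, \eqref{eq:poisson} holds for every $x$ in our range.

\emph{Step 2: derivatives.} Let $m(dt)=2m_t(0,0)\,dt$ on $I$ and
$\Lambda_0=\Lambda(0)=m(I)$. We have
$m_t(0,0)\asymp\e^{-x^2/(2\sigma^2(t))}$, so $\Lambda_0\prec1$. For
$|z_0|,|z_1|\le C/\log T$ and $i+j\le7$,
\begin{equation}\label{eq:mt}
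 |\partial_0^i\partial_1^jm_t(z_0,z_1)|\le Cx^im_t(0,0),\qquad
 \partial_0^im_t(0,0)=(1+o(1))\big(x/\sigma^2(t)\big)^im_t(0,0).
\end{equation}
Together with Lemma~\ref{l:loc}(iii), this shows that $\Psi_s-\e^{-\Lambda}$ has
derivatives $O_\prec(1)$ up to order 7 on the ball $|y|_*\le1/\log T$. The
function itself is $O(T^{-c})$ there. Finite differences with step $T^{-c/7}$
show that its derivatives at zero, up to order 6, are $O_\prec(T^{-c/7})$. The
coefficient tensors of $\mathcal D$ have norm $O_\prec(\eta^2)$. Hence
$\mathcal D\Psi_s(0)=\mathcal D\e^{-\Lambda}(0)+o(\eta^2)$. Also
$\e^{-\Lambda_0}=G(x)+o(1)$, by \eqref{eq:poisson} and \eqref{eq:anti}.

\emph{Step 3: the leading term.} Expand $\mathcal D\e^{-\Lambda}(0)$ by the chain
rule. Each term corresponds to a partition of the directions of differentiation,
and each block of the partition gives one integral with respect to $m$. As
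$\Lambda$ is even, only blocks of even size occur. The integrands involve $\beta$
and joint cumulants of the variables $V[t]$ and $\frac d{dt}V[t]$. By
Lemma~\ref{l:cum}(iii) and Bernstein's inequality, those of order $r=3,4$ are
$O(\eta^{r-2})$. By \eqref{eq:mt} and $|\beta|\le Cx^2\eta$, every term is thus
at most
\[
 C\eta^2x^6(\Lambda_0+\Lambda_0^3)\e^{-\Lambda_0}.
\]
Terms that involve $\kappa_4$ or $\partial_1$ have $x^5$ in place of $x^6$.

We argue along subsequences. If $x/x_0$ stays away from 1, then $\Lambda_0$ is
polynomially small or polynomially large, and both sides of the assertion are
$o(r_T)$. So let $x/x_0\to1$. Then intervals of length $2\sqrt M$ have $m$-measure
$o(1)$, uniformly. The same is true of $\{t:\sigma(t)<\sigma_*-c'\}$ for each
fixed $c'>0$.

Only $\frac12\mathcal K^2$ remains to be considered. Each factor $\mathcal K$ has
an odd number of directions. A partition into two or more even blocks must
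therefore separate the directions of some $\kappa_3$. If all integration
variables are at least $\sqrt M$ apart, that cumulant is $o(\eta)$ by
Lemma~\ref{l:cum}(iii). The rest of the domain has measure
$o(\Lambda_0+\Lambda_0^2)$. So these partitions contribute $o(r_T)$. The
partition with one block gives, up to $o(r_T)$,
\[
 -\frac{\e^{-\Lambda_0}}2\int_I\Big(-\frac{\beta x}{\sigma^2}
 +\frac16\cdot\frac{2W_3\eta\sigma^3}{W_2^{3/2}}\cdot\frac{x^3}{\sigma^6}\Big)^2dm
 =-\frac{\Lambda_0\e^{-\Lambda_0}}2\,\eta^2\Big(\frac{x_0}{\sigma_*}\Big)^6
 \Big(\frac{W_3}{3W_2^{3/2}}-\vartheta\sigma_*\Big)^2+o(r_T).
\]
Since $(x_0/\sigma_*)^6=8(\log M)^3$ and
$\vartheta\sigma_*=\vartheta\sqrt{W_2}$, the lemma follows.
\end{proof}

\subsection{Characteristic functions}

The next lemma takes the place of a Cram\'er condition. It relies on double
differencing, a device used for quadratic statistics by G\"otze (1979). Call
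$\mu\in\GG$ \emph{resonant} if $\dist(h\mu,2\pi\Z)\le M^{-1/2}$ for some integer
$1\le h\le T^\eps$. There are $O_\prec(M^{1/2})$ resonant points.

\begin{lemma}\label{l:cramer}
Let $J\subset[3L,T-3L]$ be an interval of length $N\in[4M,L]$, and let
$\mathcal N(\theta)=\|1-\e^{\ii\langle\theta,V-V^J\rangle}\|_2$. There are
constants $C_1,C_2$ such that
\[
 \mathcal N(\theta)^2\ge T^{-C_2\eps}\min\{1,|\theta|^2N/T\}
\]
in each of the following cases:
\begin{itemize}
\item[(a)] $\theta\in\Theta$ and $|\theta|\le T^{1/2-C_1\eps}M^{\nu_1}$;
\item[(b)] $\theta\in E_{\{\mu\}}$, $\mu$ is not resonant, and
$|\theta|\le T^{1/2-C_1\eps}M^{\nu}$;
\item[(c)] $\theta\in\Theta$ and \eqref{eq:linear} holds.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: reduction.} In this proof $X$ stands for $X^{(L)}$. Let
$u=\theta/\sqrt T$. Put $U_j=u_{|j|}/\iota_{|j|}$ for $|j|\le M$ and $U_j=0$
otherwise. Then $U_j=w_jp(|j|)$, with $p$ of the form \eqref{eq:theta}. Up to a
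constant, $Q=\langle\theta,V\rangle$ equals $\frac12X^\top UX$, where
$U=(U_{t-t'})_{1\le t,t'\le T}$. By Lemma~\ref{l:turan},
\begin{equation}\label{eq:omega}
 |u|/\sqrt{M+1}\le\omega:=\max_j|U_j|\le n^5|u|/\sqrt M .
\end{equation}
Put $k=n^{18}$, $k_1=\lfloor M/k^2\rfloor$, $\tau=k^{-9}$ and $q'=\nu_1-1/2$.

For any set $I$,
$\|1-\e^{\ii(Q-Q^I)}\|_2^2=2-2E|E(\e^{\ii Q}\mid e_i,\,i\notin I)|^2$. By
Jensen's inequality, this increases with $I$. Hence, for disjoint
$I,I'\subset J$,
\begin{equation}\label{eq:diff}
 \|1-\e^{\ii R}\|_2\le2\mathcal N(\theta)\quad\text{if}\quad
 R=Q-Q^I\quad\text{or}\quad R=Q-Q^I-Q^{I'}+Q^{I\cup I'} .
\end{equation}
Say that a random variable $R$ has \emph{size} $\omega'$ if
$k^{-3}\omega'\le\|R\|_2\le\|R\|_4\le k^3\omega'$. As
$|1-\e^{\ii z}|^2\ge z^2-z^4/12$,
\begin{equation}\label{eq:size}
 \|1-\e^{\ii R}\|_2\ge\tfrac12k^{-3}\omega'\qquad
 \text{if $R$ has size }\omega'\le\tau .
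\end{equation}

\emph{Step 2: double differences.} Let $I_t=[t-2k,t+k]$. Let $I'$ be an interval
of this form, and let $I$ be an interval to its right, at distance at least
$M/(2k)$. Put $A=X-X^I$, $A'=X-X^{I'}$ and $A''=X-X^I-X^{I'}+X^{I\cup I'}$. The
double difference in \eqref{eq:diff} equals
\begin{equation}\label{eq:R}
 R=A^\top UA'+A''^\top U\big(X-A-A'+\tfrac12A''\big).
\end{equation}
We have $A_t''=0$ for $t<\min I$, and $\|A_t''\|_8\le2\sum_{i\in I'}\delta(t-i)$.
By \eqref{eq:lin}, the last term of \eqref{eq:R} has $L^4$-norm at most
$Ck(M/k)^{1-\alpha}|u|$.

Now take $I=I_t$ and $I'=I_{t-d}$, with $t\in J$ and $M/k\le d\le M$, and write
$R_d$ for $R$. Replace $X$ by $X^{(k_1)}$ in $A$ and $A'$. By \eqref{eq:Delta},
this changes $A^\top UA'$ by at most $Ck^2k_1^{3/2-\alpha}\omega$ in $L^4$. Call
the new sequences $\bar A$ and $\bar A'$, indexed relative to $t$ and $t-d$. They
are supported on $[-2k,k_1+k]$ and are independent. Their common law does not
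depend on $t$ or $d$. With
$\mathcal R(z)=\sum_{i,l}z_{i-l}\bar A_i\bar A_l'$, we obtain from
\eqref{eq:omega} that
\begin{equation}\label{eq:Rd}
 \|R_d-\mathcal R(U_{d+\cdot})\|_4\le\mathcal E:=k^CM^{1-\alpha}|u| .
\end{equation}
As $\alpha\ge3$, we always have $\mathcal E\le\omega/k$. In cases (a) and (b) we
also have $\mathcal E\le\tau k^{-5}$, if $C_1$ is large.

To bound these variables from below we use test variables. Let $\pi_i$ be the
Fourier coefficients of $1/(2\pi f)$, so that
$\sum_i\pi_i\gamma(j-i)=\ind_{j=0}$. As $1/f$ is continuously differentiable,
$\sum_{|i|>k}|\pi_i|\le Ck^{-1/2}$. The variable
$X_t^*=\sum_{|i|\le k}\pi_iX^{(k)}_{t+i}$ is centered and bounded in $L^2$, and
it depends only on the innovations in $I_t$. Let
$g(i)=E\bar A_iX_t^*=EX^{(k_1)}_{t+i}X_t^*$. By \eqref{eq:Delta},
\[
 \sum_i|g(i)-\ind_{i=0}|\le Ck^{-1/2},\qquad
 |g(i)|\le C|i|^{-\alpha}\quad(|i|\ge2k).
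\]
Suppose that a sequence $z$ satisfies
\begin{equation}\label{eq:env}
 |z_0|\ge k^{-1/3}\omega',\qquad
 |z_i|\le\omega'(1+|i|/k^2)^{q'}\quad(|i|\le2k_1).
\end{equation}
Recall that $q'\le\alpha-3/2$ and $\|\bar A_i\|_8\le\sum_{j\in I_0}\delta(i-j)$.
It follows that
\begin{equation}\label{eq:test}
 \|\mathcal R(z)\|_4\le Ck^2\omega',\qquad
 E\,\mathcal R(z)X_t^*X_{t-d}^*=\sum_{i,l}z_{i-l}g(i)g(l)=z_0+O(k^{-1/2}\omega').
\end{equation}
So \eqref{eq:env} implies that $\mathcal R(z)$ has size $\omega'$.

\emph{Step 3: the case $\omega\le\tau$.} The lags $d$ with
$|u_d|\ge|u|/(2\sqrt{M+1})$ carry at least three quarters of $|u|^2$. By
\eqref{eq:omega}, there are at least $3M/(4n^{10})$ of them, and each has
$|U_d|\ge k^{-1/3}\omega$. At least $M/k$ of them satisfy $d\ge M/k$; call these
\emph{good}. For good $d$, \eqref{eq:Rd} and \eqref{eq:test} show that $R_d$ has
size $\omega$ and that
\[
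 |E\,QX_t^*X_{t-d}^*|=|E\,R_dX_t^*X_{t-d}^*|\ge\omega/k .
\]
Two products of the form $X_t^*X_{t-d}^*$ are orthogonal unless their first
indices, and also their second indices, differ by at most $3k$. Their Gram matrix
thus has norm at most $Ck^2$. Consequently, if $R$ has the same inner product as
$Q$ with $m$ of these products, all with good $d$, then
$\|R\|_2^2\ge cm\,\omega^2k^{-4}$. We use this twice.

Let $8k\le l\le M$ and $I'=I_{t'}$, placed at the left end of $J$. Some interval
of length $l/2$ contains at least $cl/k$ good lags $d$. Choose $I\subset J$ of
length $l$, as in Step 2, containing the corresponding $I_{t'+d}$. The double
difference then satisfies $\|R\|_2^2\ge cl\omega^2k^{-5}$. By \eqref{eq:ES},
$\|(UA)_t\|_8\le C\omega\sqrt l$, so \eqref{eq:R} gives
$\|R\|_4\le Ck\omega\sqrt l$. Thus $R$ has size $\omega\sqrt l$.

Next let $8k\le l\le N$, let $I\subset J$ have length $l$, and let $R=Q-Q^I$.
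Using all $t$ with $I_t\subset I$ and all good $d$ gives
$\|R\|_2^2\ge clM\omega^2k^{-5}$. By \eqref{eq:lin} and \eqref{eq:ES},
$\|R\|_4\le C\sqrt l\,|u|$. Thus $R$ has size $\omega\sqrt{lM}$.

The sizes obtained range from $\omega$ to $\omega\sqrt{NM}$, and consecutive
ratios are at most $\sqrt{8k}$. The largest one not exceeding $\tau$ is at least
$\min\{\tau/\sqrt{8k},\omega\sqrt{NM}\}$. Now \eqref{eq:omega}--\eqref{eq:size}
prove the lemma when $\omega\le\tau$. From now on $\omega>\tau$, and we show that
$\mathcal N(\theta)\ge T^{-C\eps}$.

\emph{Step 4: case (a).} By \eqref{eq:omega},
$\omega\le n^5T^{-C_1\eps}M^{q'}$. For large $C_1$ this forces $q'>0$, and then
$w_j\asymp(1-|j|/M)^q$ with $q\ge q'$. For $j\ge M/2$ apply \eqref{eq:turan} with
$h=-\lfloor M/(2n^3)\rfloor$. This gives $|p(j)|\le Cn^{3+3q}\omega$, a bound
that is trivial for $j<M/2$. So, with $\tau'=\tau/n^4$ and $C_1$ large,
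\begin{equation}\label{eq:edge}
 |U_j|\le\tau'\big((M-|j|)/k^3\big)^{q'},\qquad|j|\le M .
\end{equation}
Let $d$ be the largest lag with $|U_d|>\tau'$. Then $r=M-d>k^3$. Put
$h=\lfloor r/(2n^3)\rfloor$. For $j\in(d-h,d]$ with $j\ge0$, the points $j+lh$ in
\eqref{eq:turan} lie in $(d,d+r/2]$, where the weights are at least $cw_j$. Hence
$|U_j|\le Cn^3\tau'<\tau$ for all $j>d-h$ with $j\ge0$. Since $\omega>\tau$, we
must have $d\ge h$, and therefore $d\ge M/k$. For $i\le-h$, \eqref{eq:edge} gives
\[
 |U_{d+i}|\le\tau'\big((r+|i|)/k^3\big)^{q'}\le\tau(|i|/k^2)^{q'} .
\]
So $U_{d+\cdot}$ satisfies \eqref{eq:env} with $\omega'=\tau$. By
\eqref{eq:diff}, \eqref{eq:size} and \eqref{eq:Rd},
$2\mathcal N(\theta)\ge\frac12k^{-3}\tau-\mathcal E$.

\emph{Step 5: case (b).} Here $U_j=w_j\re(\e^{\ii j\mu}p_\mu(j/M))$ for
$0\le j\le M$. Let $\bar p=\max_{[0,1]}|p_\mu|$. Fix a closed interval
$J_0\subset(0,1)$ near which $w$ has no zero and, if $q>0$, is smooth. The
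inequalities of Chebyshev and Markov give
$\max_{J_0}|p_\mu|\ge C^{-D}\bar p$, and $|p_\mu^{(l)}|\le(2D^2)^l\bar p$ on
$[0,1]$. Also $|\sin\mu|\ge cM^{-1/2}$, as $\mu$ is not resonant. So the average
of $\cos^2(j\mu+\text{const})$ over $\lfloor M^{2/3}\rfloor$ consecutive lags
tends to $1/2$. It follows that for each complex $z$ with $|z|=1$ there is a lag
$d\in MJ_0$ with
\begin{equation}\label{eq:peak}
 \big|w_d\re\big(z\e^{\ii d\mu}p_\mu(d/M)\big)\big|\ge T^{-o(1)}\bar p .
\end{equation}
In particular, $\bar p\le T^{o(1)}\omega$.

By Dirichlet's theorem, there is a positive integer $h_0\le T^\eps$ with
$\dist(h_0\mu,2\pi\Z)\le7T^{-\eps}$. This distance exceeds $M^{-1/2}$. Some
multiple $h\le2M^{1/2}$ of $h_0$ therefore satisfies
$\varphi:=|1-\e^{\ii h\mu}|\asymp T^{-\eps}$. Let $m\ge0$ be the least integer
with $\omega':=2\max|w|\,\varphi^m\bar p\le\tau$. Then $1\le m\le C/\eps$ and
$\omega'\ge c\tau T^{-\eps}$. We claim that, for $j/M$ near $J_0$,
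\begin{equation}\label{eq:Utilde}
 \widetilde U_j:=\sum_{l=0}^m(-1)^l\binom mlU_{j+lh}
 =w_j\re\big((1-\e^{\ii h\mu})^m\e^{\ii j\mu}p_\mu(j/M)\big)+O(T^{-\eps}\omega').
\end{equation}
Let $\mathsf S$ be the shift by $h$. Expand the $m$-th power of
$1-\e^{\ii h\mu}\mathsf S=(1-\e^{\ii h\mu})+\e^{\ii h\mu}(1-\mathsf S)$ and apply
it to $w_jp_\mu(j/M)$. If $q>0$, the error in \eqref{eq:Utilde} is at most
$C_m\bar p\sum_{l=1}^m\varphi^{m-l}(D^2h/M)^l$. If $q=0$, it is at most
$C_m\bar pD^2h/M$; in this case $\nu=1$, so $\bar p\le n^6T^{-C_1\eps}M^{1/2}$.
Either bound proves \eqref{eq:Utilde} for large $C_1$.

By \eqref{eq:peak} and \eqref{eq:Utilde}, $\widetilde U_{d+\cdot}$ satisfies
\eqref{eq:env} for some $d\in MJ_0$. The map $\mathcal R$ is linear, the
coefficients in \eqref{eq:Utilde} are integers, and $z\mapsto|1-\e^{\ii z}|$ is
even and subadditive. Hence
\[
 \tfrac12k^{-3}\omega'\le\big\|1-\e^{\ii\mathcal R(\widetilde U_{d+\cdot})}\big\|_2
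 \le2^m\max_l\big\|1-\e^{\ii\mathcal R(U_{d+lh+\cdot})}\big\|_2
 \le2^m\big(2\mathcal N(\theta)+\mathcal E\big).
\]
As $m$ is bounded in $T$, this proves case (b).

\emph{Step 6: case (c).} For $I=\{t\}$ and $I'=\{t-d\}$, the double difference is
exactly $\beta_d(e_t-e_t')(e_{t-d}-e_{t-d}')$, where
$\beta_d=\sum_{i,l\le L}U_{d+i-l}\psi_i\psi_l$. Parseval's identity and
Assumption~2 give $\sum_d\beta_d^2\ge c|u|^2$. On the other hand,
$\beta_0^2+\sum_{|d|>2M}\beta_d^2\le C\omega^2=o(|u|^2)$. So some $1\le d\le2M$
has $|\beta_d|\ge c|u|/\sqrt M\ge\tau/k$. Cram\'er's condition implies
$1-|E\e^{\ii ze_0}|^2\ge c\min\{1,z^2\}$. Conditioning on $e_{t-d}-e_{t-d}'$ and
using \eqref{eq:diff}, we get $\mathcal N(\theta)\ge c\tau/k$.
\end{proof}

\subsection{Removing the noise}

Call a function \emph{$\Delta$-polynomial} on an interval if it is uniformly
within $\Delta$ of a polynomial of degree at most $n^2$ there.

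\begin{lemma}\label{l:poly}
Let $T^{-C}\le s_0\le s_1/(4n^4)$ and $s_1\le1$.
\begin{itemize}
\item[(i)] If $\phi$ is $\Delta$-polynomial on $[s_0,s_1]$, then
$\sup_{[s_0,s_1]}|\phi|\le2\sup_{[s_1/(4n^4),s_1]}|\phi|+3\Delta$.
\item[(ii)] Let $Y$ be a random vector with $E|Y|^2\le T^2$ and let $\mathcal B$
be a $\sigma$-field, jointly independent of $\zeta$. For $S$ in a family
$\mathcal S$ of small sets, let $\Omega_S\in\mathcal B$ be disjoint events and
let $A_S\subset E_S$ be Borel sets. Suppose that
\[
 E\big|E(\e^{\ii\langle\theta,Y\rangle}\mid\mathcal B)\big|\le\e^{-n^2}
 \quad\text{for }\theta\in E_S,\ S\in\mathcal S,\
 s_1^{-1/2}\le|\theta|\le2ns_0^{-1/2}.
\]
Then $s\mapsto\sum_SP(\Omega_S,\ \Pi_S(Y+\sqrt s\zeta)\in A_S)$ is
$O(T^{-2})$-polynomial on $[s_0,s_1]$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $p$ be the approximating polynomial and $\bar p=\max_{[0,s_1]}|p|$.
Markov's inequality gives $|p'|\le2n^4\bar p/s_1$. Hence
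$\bar p\le\max_{[s_1/(4n^4),s_1]}|p|+\bar p/2$.

(ii) At a total cost $O(T^{-2})$, intersect every $A_S$ with the ball of radius
$T^2$. By Fourier inversion on $E_S$, the term belonging to $S$ is then
\[
 (2\pi)^{-\dim E_S}\int_{E_S}\Big(\int_{A_S}\e^{-\ii\langle\theta,z\rangle}dz\Big)
 E\big(\ind_{\Omega_S}\e^{\ii\langle\theta,Y\rangle}\big)\,\e^{-s|\theta|^2/2}\,d\theta .
\]
The inner integral is at most $(2T^2)^n$ in absolute value. For
$|\theta|\ge s_1^{-1/2}$, the remaining factors are at most
$\e^{-n^2}\e^{-s|\theta|^2/4}$. For $|\theta|<s_1^{-1/2}$, replace
$\e^{-s|\theta|^2/2}$ by its Taylor polynomial in $s$ of degree $n^2$; the error
is at most $\e^{-n^2}$. The total error, summed over $S$, is at most
$T^{Cn}\e^{-n^2}$, which is negligible.
\end{proof}

\begin{lemma}\label{l:two}
There is a constant $K_0$ such that, for all $y$, all $s,\ell,\ell'>0$ and all
$\mu,\mu'\in\GG$ with $|\mu-\mu'|>K_0/M$, the vector $Y=y+\sqrt s\zeta$
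satisfies
\[
 P(|F_\mu(Y)-x|\le\ell)\le\frac{C\ell}{\sqrt s},\qquad
 P\big(|F_\mu(Y)-x|\le\ell,\ |F_{\mu'}(Y)-x|\le\ell'\big)\le\frac{C\ell\ell'}s .
\]
\end{lemma}

\begin{proof}
Write $F_\mu=\max\{F_\mu^+,F_\mu^-\}$, where $F_\mu^\pm(y)$ is the supremum of
$\pm y_\mu/b$ over the cell. By \eqref{eq:covzeta}, the function
$\langle\av(\mu),\av(\cdot)\rangle$ is at least $c$ on the cell of $\mu$, and at
most $C/K_0$ in absolute value on the cell of $\mu'$. Decompose
$\zeta=z_1\av(\mu)+z_2\av(\mu')+\zeta^\perp$, with $\zeta^\perp$ orthogonal to
both vectors, and condition on $\zeta^\perp$. For large $K_0$, the vector
$z=(z_1,z_2)$ has a bounded density. Moreover, for each choice of the two signs,
the map $z\mapsto(F_\mu^\pm(Y),F_{\mu'}^\pm(Y))$ multiplies
$|\cdot|_\infty$-distances by at least $c\sqrt s$. The preimage of a rectangle
with sides $2\ell$ and $2\ell'$ therefore has area at most $C\ell\ell'/s$. The
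first bound is the same argument with one variable.
\end{proof}

\begin{proposition}\label{p:main}
Uniformly for $x\in[x_1+4,\log T-1]$,
\[
 P(F(V+v)\le x)=G(x)+B_\vartheta\,r_T\,G(x)\log G(x)+o(r_T)
 +O_\prec\big(T^{-1/2}M^{-\nu}\big).
\]
Under \eqref{eq:linear}, the last term can be omitted.
\end{proposition}

\begin{proof}
For $x\in[x_1+3,\log T]$ let
\[
 \phi(s)=P\big(F(V+v+\sqrt s\zeta)\le x\big)-\Psi_s(0)
 -B_\vartheta\,r_T\,G(x)\log G(x).
\]
The event $F(\zeta)>\log T$ has negligible probability. By monotonicity in $x$
and \eqref{eq:anti}, the error in the proposition is therefore at most
\begin{equation}\label{eq:unsmooth}
 \sup_x|\phi(s)|+C\sqrt s\log^2T+o(r_T)
\end{equation}
for any $s\le T^{-\eps}$. Here the supremum need only be taken over levels within
$o(1)$ of the given one, with $v$ held fixed. By Lemmas~\ref{l:loc}(iii)
and~\ref{l:poisson}, $\phi(s)=o(r_T)$ for $T^{-C\eps}\le s\le T^{-\eps}$. We
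extend this to smaller $s$ in two stages.

\emph{Step 1: first extrapolation.} Let $s_1=T^{-C_4\eps}$, with $C_4$ chosen
below. Let $s_0=4n^2T^{-1+2C_1\eps}M^{-2\nu_1}$, or $s_0=T^{-4}$ under
\eqref{eq:linear}. Call a Borel set $\mathcal A\subset\{F\le x+\frac14\}$
\emph{local} if membership of $y$ is a Borel function of the numbers
$\max\{F_\mu(y),x-\frac14\}$, $\mu\in\GG$. We claim that for every local set
\begin{equation}\label{eq:local}
 s\mapsto P(V+v+\sqrt s\zeta\in\mathcal A)\quad
 \text{is $O_\prec(\eta^{9/4})$-polynomial on }[s_0,s_1].
\end{equation}

As in Berkes, Liu and Wu (2014), we create independence by conditioning. Take
$K=\lfloor T^{1-C_3\eps}/L\rfloor$ intervals $J_i\subset[3L,T-3L]$ of length $L$,
separated by gaps of length $5L$. Let $V'=V^{\cup_iJ_i}$. Let $\mathcal B$ be
generated by all $e_t'$ and by the $e_t$ outside these intervals. Each product in
$V$ depends on at most one of the intervals. So $V-V'=\sum_iY_i$, where the
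$Y_i=V-V^{J_i}$ are independent and symmetric. They are also independent given
$\mathcal B$, and their conditional characteristic functions are independent
random variables. With $\mathcal N_i$ as in Lemma~\ref{l:cramer},
$E|E(\e^{\ii\langle\theta,Y_i\rangle}\mid\mathcal B)|^2=1-\mathcal N_i(\theta)^2/2$.
Hence
\begin{equation}\label{eq:cf}
 E\big|E(\e^{\ii\langle\theta,V\rangle}\mid\mathcal B)\big|
 \le\exp\Big(-\frac14\sum_i\mathcal N_i(\theta)^2\Big).
\end{equation}

By Lemma~\ref{l:mom}(ii), the probability that $|Y_i|_*>T^{-C_3\eps/2}$ for some
$i$ is $O_\prec(K(L/T)^4)=O_\prec(\eta^{9/4})$. Truncate the $Y_i$ at this level.
They remain centered, by symmetry. By \eqref{eq:pinelis}, their sum then has
$\|\cdot\|_{*,p}$-norm at most $C_pT^{(C-C_3/2)\eps}$ for every $p\ge2$, where
$C$ depends neither on $p$ nor on $C_3$. Choosing $C_3$ large gives
$P(F(V-V')>\frac14)\prec\eta^{9/4}$. Next choose $C_4$ so large that, by
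Lemma~\ref{l:cramer}(a) or (c), the bound \eqref{eq:cf} is at most $\e^{-n^2}$
for $\theta\in\Theta$ with $s_1^{-1/2}\le|\theta|\le2ns_0^{-1/2}$.

Outside an event of probability $O_\prec(\eta^{9/4})$ we have
$F(V-V')\le\frac14$, $\sqrt{s_1}F(\zeta)\le\frac14$ and $\chi(V+v)>0$. Assume
this. If $F(V'+v)>x+1$, then $V+v+\sqrt s\zeta\notin\mathcal A$. Otherwise the
$\mathcal B$-measurable set $S=\{\mu:F_\mu(V'+v)\ge x-1\}$ is small, by
Lemma~\ref{l:loc}(i). For $\mu\notin S$ we have
$F_\mu(V+v+\sqrt s\zeta)<x-\frac14$. So membership in $\mathcal A$ is decided by
$S$ and $\Pi_S(V+v+\sqrt s\zeta)$. Lemma~\ref{l:poly}(ii) now gives
\eqref{eq:local}.

The same argument applies to $\xi$. For unit vectors $\theta\in\Theta$,
\[
 \langle\theta,\Sigma\theta\rangle\ge\tfrac12\sum_iE\langle\theta,Y_i\rangle^2
 \ge\tfrac12\sum_i\mathcal N_i(\theta)^2\ge T^{-C\eps}.
\]
Write $\xi=\xi'+\xi''$ with independent Gaussian summands and
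$\Cov\xi''=T^{-\eps}\Sigma$, and condition on $\xi'$. The conditional
characteristic function has modulus
$\exp(-T^{-\eps}\langle\theta,\Sigma\theta\rangle/2)$. After enlarging $C_4$, we
find that $\Psi_s(0)$ is $O(T^{-2})$-polynomial on $[T^{-C},s_1]$ for every $C$.

Since $\{F\le x\}$ is local, Lemma~\ref{l:poly}(i) yields
\begin{equation}\label{eq:stage1}
 \sup\nolimits_{[s_0,s_1]}|\phi|=o(r_T).
\end{equation}
If \eqref{eq:linear} holds, or if $a>1/3$, then $\sqrt{s_0}\log^2T=o(r_T)$, and
\eqref{eq:unsmooth} completes the proof. From now on $a\le1/3$.

\emph{Step 2: exceptional configurations.} Call $S\subset\GG$ \emph{bad} if it
contains a resonant point or has diameter larger than $2K_0/M$. Put
\[
 s_2=4n^4s_0,\qquad \ell=\sqrt{s_2}\log T\prec T^{-1/2}M^{-\nu_1},\qquad
 \ell'=M^{-1/2},
\]
and consider the local set
\[
 \mathcal A=\big\{y:\ |F(y)-x|\le2\ell\ \text{ and }\
 \{\mu:F_\mu(y)\ge x-4\ell'\}\text{ is bad}\big\}.
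\]
We claim that
\begin{equation}\label{eq:bad}
 P(V+v+\sqrt{s_0}\zeta\in\mathcal A)\prec\ell\ell'+\eta^{9/4}.
\end{equation}
By \eqref{eq:local} and Lemma~\ref{l:poly}(i), it suffices to prove this with
$s\in[s_1/(4n^4),s_1]$ in place of $s_0$.

Let $\Omega_0$ be the event that $|(V+v)(\mu)|/b(\mu)\ge x_1$ for some resonant
$\mu$. Its indicator is at most $h(V+v)$, where
$h(y)=1-\chi_0(4\sum_{\mu\text{ resonant}}\varsigma(y(\mu)/b(\mu)))$ is regular.
Lemma~\ref{l:edge}, \eqref{eq:var} and a union bound give
\[
 P(\Omega_0)\prec M^{1/2}M^{-1}+M^{-1/2}+\eta\prec\ell' .
\]
Now condition on $V$. We may assume that $\chi(V+v)>0$, that
$\sqrt sF(\zeta)\le1$, and that $F(V+v)\le x+2$. Then only cells in the small set
$S=\{\mu:F_\mu(V+v)\ge x-2\}$ matter. Let $Y=V+v+\sqrt s\zeta$. If
$Y\in\mathcal A$, then $|F_\mu(Y)-x|\le2\ell$ for some $\mu\in S$. In addition,
either $\Omega_0$ occurs, or $|F_{\mu'}(Y)-x|\le4\ell'$ for some $\mu'\in S$ with
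$|\mu-\mu'|>K_0/M$. Lemma~\ref{l:two} and a union bound over $S$ prove
\eqref{eq:bad}.

\emph{Step 3: second extrapolation.} Let
$s_0'=4n^2T^{-1+2C_1\eps}M^{-2\nu}\le s_0$. Repeat the construction of $V'$ and
$\mathcal B$, now with $\lceil4n^2T^{C_2\eps}\rceil$ intervals of length $4M$.
Note that $s_2\le\eta^2$. By \eqref{eq:cf} and Lemma~\ref{l:cramer}(b), the
hypothesis of Lemma~\ref{l:poly}(ii) holds on $[s_0',s_2]$ for the family of
singletons that are not resonant. By Lemma~\ref{l:mom}(ii) and $a\le1/3$,
\[
 P(F(V-V')>\ell')\prec(\eta/\ell')^8\le C\eta^4 .
\]
So we may assume that $F(V-V')\le\ell'$, $F(\zeta)\le\log T$ and $F(V+v)\le T$.
Let $S'=\{\mu:F_\mu(V'+v)\ge x-2\ell'\}$, which is $\mathcal B$-measurable, and
let $Y=V+v+\sqrt s\zeta$ with $s\in[s_0',s_2]$.

Suppose first that $S'$ is nonempty and not bad, and let $\mu^*=\min S'$. Then
$F(Y)\le x$ if and only if $F_\mu(Y)\le x$ for all $\mu$ within $2K_0/M$ of
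$\mu^*$. On these cells, replace each Taylor polynomial $Y_\mu$ by $Y_{\mu^*}$.
This changes the $F_\mu(Y)$ negligibly. By the first bound in Lemma~\ref{l:two},
it changes the event only by a set of negligible probability. The new event
depends only on $\mu^*$ and $\Pi_{\{\mu^*\}}Y$, so Lemma~\ref{l:poly}(ii) applies
to this part of $P(F(Y)\le x)$.

Suppose next that $S'$ is empty or bad. We replace $\ind\{F(Y)\le x\}$ by
$\ind\{F(V+v)\le x\}$, which does not depend on $s$. The two differ only if
$|F(V+v)-x|\le\ell$. In that case $S'$ is nonempty, hence bad, and therefore
$V+v+\sqrt{s_0}\zeta\in\mathcal A$.

In view of \eqref{eq:bad}, $\phi$ is $O_\prec(\ell\ell'+\eta^{9/4})$-polynomial
on $[s_0',s_2]$. Lemma~\ref{l:poly}(i) and \eqref{eq:stage1} give
$\phi(s_0')=o(r_T)+O_\prec(\ell\ell')$. As $\nu\le\nu_1+1/2$, both $\ell\ell'$
and $\sqrt{s_0'}$ are $O_\prec(T^{-1/2}M^{-\nu})$. Now \eqref{eq:unsmooth}
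completes the proof.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorems~\ref{t:main} and~\ref{t:bands}]
The function $y(\cdot)/b$ is even and $2\pi$-periodic. Its derivative vanishes
where its absolute value is largest, and its second derivative is
$O(M^2F(y))$. Every point of $[0,\pi]$ is within $2\pi/T$ of some $\lambda_k$.
Hence
\[
 \max_k|y(\lambda_k)|/b(\lambda_k)=(1+O(\eta^4))F(y).
\]
As $L^{-2}\le CT^{-5/4}$, Lemma~\ref{l:mom}(iii) gives
$P(F(V^{(\infty)}-V)>1/T)\prec T^{-2}$. Let $(\xi^{(\infty)},\xi)$ be jointly
Gaussian with the covariance of $(V^{(\infty)},V)$. The same lemma bounds the
variances of $(\xi^{(\infty)}-\xi)(\mu)$, so $P(F(\xi^{(\infty)}-\xi)>1/T)$ is
negligible. By \eqref{eq:anti}, Proposition~\ref{p:main} thus remains true on
$[x_1+5,\log T-2]$ if we use $V^{(\infty)}$, $\xi^{(\infty)}$ and the maximum
over the $\lambda_k$ in place of $V$, $\xi$ and $F$.

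For $b=1$, this is \eqref{eq:main} on that range, with $C\eps$ in place of the
arbitrarily small $\eps$. Outside the range, use monotonicity and
Lemma~\ref{l:loc}(iv). Formula \eqref{eq:intro} follows because $G_T$ is
continuous and $\max_{0\le p\le1}|p\log p|=1/\e$.

For $b=\widetilde f_T$, let $0<x\le\log T-3$ and $\rho=\vartheta x\eta$. The
event $\mathcal C_T(x)$ says that $-x/(1+\rho)\le Y_T/b\le x/(1-\rho)$ at every
$\lambda_k$. Equivalently,
\[
 \max_k\big|Y_T(\lambda_k)/b(\lambda_k)-\beta\big|\le x',\qquad
 \beta=\frac{\vartheta x^2\eta}{1-\rho^2},\qquad x'=\frac x{1-\rho^2}.
\]
Apply the proposition at the level $x'$ with this $\beta$. If
$x\le C\sqrt{\log T}$, then \eqref{eq:anti} gives
$G(x')-G(x)=O(\eta^2\log^{5/2}T)=o(r_T)$. For larger $x$ the same follows from
Lemma~\ref{l:loc}(iv). The remaining values of $x$ are covered as before, since
$\mathcal C_T(x)$ increases with $x>0$.
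\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
Here $b=1$, $V=V^{(\infty)}$ and $f$ is constant. We first show that the maximum
is attained at $\pi$ with probability at least $T^{-C\eps}M^{-1/2}$.

For $y\in\R^{M+1}$, write $\bar y(t)=y(\pi-t/M)$, so that $\bar y'(0)=0$. Let
$g(t)=\Cov(\bar\xi(0),\bar\xi(t))/\Var\bar\xi(0)$ and
$y^\perp=\bar y-\bar y(0)g$. By Lemma~\ref{l:cum}(ii),
$\Var\bar\xi(0)\to2\sigma_*^2$, the function $g$ converges to $R_w$ in $C^2$ on
compact sets, and $|g(t)|\le C/t+T^{-c}$. So $g$ satisfies \eqref{eq:shape} with
$t=0$. For $z\ge0$, let $\mathcal A_z$ be the set of $y$ such that
\begin{gather*}
 |\bar y(0)-(1+2\eps)x_0|\le1+z,\qquad
 |y^\perp|\le(1+\eps)x_0+z\ \text{ on }[0,\pi M],\\
 |y^\perp|,\ |(y^\perp)''|\le\eps x_0+z\ \text{ on }[0,\log T].
\end{gather*}
For $y=\xi$ and $z=0$, the first condition has probability
$M^{-(1+2\eps)^2/2+o(1)}$. The other conditions are independent of it. They hold
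with probability tending to one, by \eqref{eq:decay}, \eqref{eq:var} and union
bounds. Hence $P(\xi\in\mathcal A_0)\ge T^{-C\eps}M^{-1/2}$.

If $y\in\mathcal A_1$, then $\bar y$ is positive and concave on $[0,t_0]$, and
$|\bar y|<\bar y(0)$ on $[t_0,\pi M]$. Thus $\sup|y(\cdot)|=y(\pi)\le\log T$.
Impose the conditions defining $\mathcal A_0$ on a grid of mesh $1/T$ only. They
then read $l_i(y)\le0$ for $O(T^2)$ affine functions $l_i$, whose linear parts
are bounded by $C|y|_*$. The function $h=\chi_0(T^{-3}\sum_iT^{8l_i})$ is
regular, and $\ind_{\mathcal A_0}\le h\le\ind_{\mathcal A_1}$ by Bernstein's
inequality. Since $a<1/2$, Lemma~\ref{l:edge} gives
\[
 P(V\in\mathcal A_1)\ge P(\xi\in\mathcal A_0)-O_\prec(\eta)\ge T^{-C\eps}M^{-1/2}.
\]

The numbers $T\widehat\gamma(j)$ are integers, and so are the $NM^{q_0}w_j$ for
some fixed integer $N$. Therefore $Y_T(\pi)$ takes at most
$CT^{1/2}M^{q_0+1/2}\log T$ values in $[0,\log T]$. For even $T$, $\pi$ is one of
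the $\lambda_k$. It follows that $\max_k|Y_T(\lambda_k)|$ has an atom of mass at
least $T^{-1/2-C\eps}M^{-q_0-1}$. As $G_T$ is continuous, $d_T$ is at least half
of this mass. Since $\eps$ is arbitrarily small, the theorem follows.
\end{proof}

\end{document}
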